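\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ALG}{\textnormal{\textsc{Fba}}\xspace}
\newcommand{\OPT}{\textnormal{\textsc{Opt}}\xspace}
\newcommand{\DET}{\textnormal{\textsc{Det}}\xspace}
\newcommand{\ABF}{\textnormal{\textsc{Abf}}\xspace}
\newcommand{\CBF}{\textnormal{\textsc{Cbf}}\xspace}

\title{Optimal Algorithms for Online Bin Packing\\ with Two Items per Bin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In online bin packing with two items per bin, each arriving item must be placed
for good in a unit-capacity bin that holds at most one other item. The goal is
to use few bins. Classic online bin packing with items larger than $1/3$ is a
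special case.

Since 2004, the best known asymptotic competitive ratio for this problem has
been $1+1/\sqrt5\approx1.4472$, while the best lower bound is
$10/7\approx1.4286$. We close the gap by improving both bounds. The optimal
deterministic ratio is $R\approx1.443215$, the only root of
$x^4+x^3-8x^2+12x-8$ greater than~$1$. We also show that the optimal randomized
ratio is $4/3$.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Bin packing with cardinality constraints goes back to the work of Krause, Shen
and Schwetman on multiprogramming systems~\cite{KSS75}. Items with sizes in
$(0,1]$ are packed into bins of capacity~$1$, no bin may hold more than $k$
items, and the cost is the number of bins used. In the \emph{online} problem,
each item must be packed before the next one is revealed, and it is never moved.
The standard measure of quality is the asymptotic competitive
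ratio.\footnote{The asymptotic competitive ratio of an algorithm $A$ is
$\lim_{N\to\infty}\sup\{A(\sigma)/\OPT(\sigma):\OPT(\sigma)\ge N\}$, where \OPT is
the offline optimum. For a randomized algorithm, $A(\sigma)$ is the expected cost
on a fixed input $\sigma$, i.e., the adversary is oblivious. All ratios in this
paper are asymptotic unless we say otherwise.}

\paragraph{Two items per bin.}
We study $k=2$, the first non-trivial case. It isolates a question that is
central to online bin packing: should an item be paired now, or left alone to
wait for an item larger than $1/2$?

Simple algorithms have ratio $3/2$~\cite{KSS75,Eps06}. Babel, Chen, Kellerer and
Kotov~\cite{BCKK04} achieved $1+1/\sqrt5\approx1.44721$, and this has not been
improved since. The lower bound of $\sqrt2$~\cite{Blitz,BCKK04} was raised to
$1.42764$ by Fujiwara and Kobayashi~\cite{FK15}, and then to $10/7\approx1.42857$
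by Balogh, B\'ek\'esi, D\'osa, Epstein and Levin~\cite{BBDEL20}. These lower
bounds concern deterministic algorithms. We are not aware of an earlier
randomized algorithm that beats the one of~\cite{BCKK04}.

\paragraph{Other values of $k$.}
Ratio $2$ is achievable for every $k$~\cite{BCKK04}, even as an absolute
ratio~\cite{BDE16}, and no smaller constant works for all $k$ at
once~\cite{BBDEL20}. These results do not determine the optimal asymptotic ratio
for any fixed $k\ge2$.

\subsection{Our results}

Let $R\approx1.443215$ be the only solution greater than $1$ of
\[
  R^4+R^3-8R^2+12R-8=0 .
\]
Our main result is that the optimal deterministic ratio for $k=2$ is exactly $R$.
We give an algorithm that uses at most $R\cdot\OPT+3$ bins
(Theorem~\ref{thm:upper}), and we prove that no deterministic algorithm has a
ratio below $R$ (Theorem~\ref{thm:lower}).

We also show that the optimal randomized ratio is $4/3$
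(Theorem~\ref{thm:random}). It is attained by a single random choice between two
known packing rules.

The lower bounds use only sizes from $(1/3,2/3)$. Hence $R$ and $4/3$ are also
the optimal ratios for classic online bin packing with items larger than $1/3$.

\subsection{Related work}

For classic online bin packing, the best published bounds are
$1.54278$~\cite{BBDEL21} and $1.57829$~\cite{BBDEL18}; a recent preprint lowers
the latter to $1.57822$~\cite{Mar26}. Algorithms in this line of
work~\cite{LL85,Sei02,HS16,BBDEL18} divide sizes into finitely many classes and
reserve a prescribed fraction of each class for combining with larger items.

Our algorithm builds on a different way of reserving items, introduced by
Bienkowski, Pacut and Piecuch~\cite{BPP20} for the online multiple knapsack
problem. They \emph{mark} an item, giving it a bin of its own, whenever the marked
set stays \emph{$\xi$-dominated}: the number of marked items above any given size
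is bounded by a function $\xi$ of that size. When marking fails, some constraint
is \emph{tight}, and this drives their analysis. They also turn down some large
items that they could accept, according to a threshold.

Angelopoulos, D\"urr, Kamali, Renault and Ros\'en~\cite{ADKRR18} studied items
larger than $1/3$ in the advice model. They used one advice bit to select the
better of two variants of \textsc{BestFit}, obtaining the ratio $1.3904$. Our
randomized algorithm chooses between the same two variants, without advice. The
connection between such rules and maximum up-right matchings is
classical~\cite{KLM84,Shor86}.

\subsection{Algorithmic challenges and ideas}
\label{sec:idea}

Call an item \emph{large} if its size exceeds $1/2$, and \emph{small} otherwise.
Suppose that only small items have arrived so far. If an algorithm stacks too many
of them in pairs, the adversary sends large items that fit with all of them. If
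it leaves too many alone, the adversary sends large items that just fail to fit
with the lone ones. The second attack can be made at any size, so it limits the
number of lone items above every size. This is a domination constraint in the
sense of~\cite{BPP20}, and our \textsc{Floating Budget Algorithm} (\ALG) marks
small items for as long as its constraints allow. The function $\xi$
of~\cite{BPP20} is fixed in advance and scaled by the known number of knapsacks.
We have no such scale, so our $\xi$ is recomputed from the current packing.

The harder question is what to do with large items. Adding a large item to a lone
small one costs nothing, but it has a delayed effect. The offline solution may
later give this large item a new partner, which frees the old partner for yet
another large item. It can repeat this indefinitely with ever larger partners. We
call the number of large items that can be reused in this way the adversary's
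\emph{credit}. To keep the credit low, \ALG sometimes opens a new bin for a large
item \emph{even though the item fits in an existing bin}. It takes the free slot
only when the number of lone small items exceeds a threshold.

After a batch of large items, an algorithm is thus left with many lone small
items or with a large credit. The adversary has one strategy for each situation,
and $R$ is the smallest ratio at which an algorithm can resist both.

\subsection{Preliminaries}

The \emph{level} of a small item is its size, and the level of a large item is $1$
minus its size. Levels lie in $[0,1/2]$, and the variables $t,u,w$ range over
this interval. Two small items always fit together and two large ones never do. A
small item of level $x$ fits with a large item of level $z$ if and only if
$x\le z$.

A non-empty bin is an S-, L-, SS- or SL-bin, according to its contents. At any
moment, we let
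\begin{itemize}
\item $n$ and $\ell$ be the numbers of small and large items packed so far;
\item $q$ be the number of SS-bins and $s$ the number of S-bins;
\item $s_t$ be the number of S-bins whose item has level greater than $t$;
\item $e_t$ be the number of all small items of level greater than $t$, minus the
number of large items of level greater than $t$ that lie in SL-bins.
\end{itemize}
Thus $s_0=s$, $e_{1/2}=0$, and the cost of the packing is $\ell+q+s$. We write
$[P]$ for $1$ if $P$ holds and $0$ otherwise, and $\Delta$ for the change of a
quantity in one step.

\subsection{Roadmap of the proof}

Section~\ref{sec:algorithm} defines \ALG. We analyze it in three stages.
\begin{itemize}
\item Section~\ref{sec:potentials} shows that certain potentials stay
non-negative, so that \ALG can always make its prescribed move.
\item Section~\ref{sec:marked} bounds the number of S-bins.
\item Section~\ref{sec:final} compares this bound with \OPT.
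\end{itemize}
The matching lower bound is in Section~\ref{sec:lower}, and randomized algorithms
are treated in Section~\ref{sec:random}. Calculations with the constants are
deferred to Section~\ref{sec:proofs}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Floating Budget Algorithm}
\label{sec:algorithm}

The algorithm uses the constants
\[
  b=R-1\approx0.443,\qquad c=\frac{1-b}{2}\approx0.278,\qquad
  a=\frac{b(1-b)}{1+b}\approx0.171 .
\]
From its current packing, it computes
\[
  v=bn-q,\qquad \xi(t)=v+c\cdot\max_{u\ge t}e_u,\qquad m_t=v+a\,e_t-s .
\]
We call $\xi$ the \emph{budget} and $m_t$ the \emph{margin} at level $t$. The budget
is non-increasing in $t$, and $\xi(t)\ge v$ because $e_{1/2}=0$. Both are step
functions of $t$ that change only at the levels of packed items.

A small item is \emph{marked} while it is alone in its bin. Some large items are
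declared \emph{guarded} on arrival, and they stay guarded while they are alone in
their bins.

\begin{definition}
A level $t$ is \emph{tight} if $s_t\ge\xi(t)+2$. A guarded item of level $t$ is
\emph{tight} if $m_t\le-2$. The packing is \emph{tight} if some level or some
guarded item is tight.
\end{definition}

All tests below refer to the packing just before the new item is placed.

\paragraph{Large items.}
Let $z$ be the level of the item. If $m_z\ge-1$, then \ALG \emph{isolates} it, i.e.,
puts it in a new bin, and declares it guarded. Otherwise, \ALG \emph{matches} it
with the largest marked item of level at most~$z$. If there is no such marked item,
\ALG isolates the large item without guarding it.

\paragraph{Small items.}
If the item fits in some L-bin, \ALG \emph{fills} any such bin with it. If it fits
in no L-bin and the packing is not tight, \ALG \emph{marks} it, i.e., puts it in a
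new bin. In the remaining case, \ALG \emph{stacks} it on the largest marked item.
We prove in Lemma~\ref{lem:safe} that a marked item then exists.

\medskip
Table~\ref{tab:steps} lists the effects of the five kinds of steps. Pseudocode is
given in Appendix~\ref{sec:pseudocode}.

\begin{table}[ht]
\centering
\begin{tabular}{l|cccc}
step & $\Delta v$ & $\Delta s$ & $\Delta s_t$ & $\Delta e_t$\\ \hline
isolate & $0$ & $0$ & $0$ & $0$\\
fill & $b$ & $0$ & $0$ & $-[x\le t<z]$\\
mark & $b$ & $1$ & $[t<x]$ & $[t<x]$\\
stack & $-(1-b)$ & $-1$ & $-[s_t>0]$ & $[t<x]$\\
match & $0$ & $-1$ & $-[t<x]$ & $-[t<z]$
\end{tabular}
\caption{Effects of one step. Here $z$ is the level of the large item involved, and
$x$ is the level of the arriving small item or, in a match, of the marked item used.}
\label{tab:steps}
\end{table}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Controlling the credit}
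\label{sec:potentials}

\subsection{Boundary conditions on the constants}

The analysis needs four more constants:
\[
  \delta=1-2b,\qquad \nu=\frac{\delta}{1-a},\qquad
  \gamma=\frac{b^2+2b-1}{1-b},\qquad \theta=\frac{b^2+2b-1}{3b-1}.
\]
The equation that defines $R$ is needed exactly in Properties~\ref{p:quartic}
and~\ref{p:lower} below. The first of them serves the upper bound and the second
the lower bound.

\begin{lemma}
\label{lem:constants}
The constants satisfy the following.
\begin{enumerate}
\item\label{p:order} $0<\delta<\nu<\gamma<a<\theta<c<\gamma+\nu<b<1/2$ and $c<3\delta$.
\item\label{p:tight} $c(1-b)-\delta=c\gamma=(c-\delta)\theta$.
\item\label{p:guard} $(1-2\theta)(1-a-b)=b-\theta$ and $(1-2\theta)(a+b)=1-b-\theta$.
\item\label{p:quartic} $\gamma+\nu=(1+\nu)\theta$.
\item\label{p:lower} $(1-b-\rho)^2\ge(b^2-\rho^2)(1-\rho)$ for all
$\rho\in[\rho_0,1/2]$, where $\rho_0=(1-b)/(1+b)$.
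\end{enumerate}
\end{lemma}

We use Property~\ref{p:order} without further mention.

\subsection{Credit and potentials}

The \emph{credit} $\kappa$ is the largest value taken by $-e_t$, over all levels $t$
and all moments up to the present. Hence $\kappa\ge0$ and $e_t\ge-\kappa$ for all
$t$. By Table~\ref{tab:steps}, a fill or a match has $\Delta\kappa\in\{0,1\}$, and the
other steps have $\Delta\kappa=0$. We define the potentials
\begin{align*}
  \Psi&=v-\theta(\kappa+s),\\
  X_t&=v+\delta e_t-(1-b)s_t-\gamma(s-s_t)-\gamma\kappa
      &&\text{for all $t$},\\
  Y_{t,u}&=X_t+\nu m_t+\gamma(\kappa+e_u)
      &&\text{for all $u\le t$},\\
  Z_t&=\Psi+(1-2\theta)(m_t+1)
      &&\text{for all levels $t$ of guarded items}.
\end{align*}
The inequality $\Psi\ge0$ says that $v$ pays for the credit and for the marked items,
each of which may turn into credit. The potentials $X_t$ and $Z_t$ ensure that $\Psi$
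can afford a stacking step. The potential $Y_{t,u}$ protects $X_t$ when the credit
grows. It does not depend on $\kappa$: since $\delta+\nu a=\nu$,
\begin{equation}
\label{eq:Y}
  Y_{t,u}=(1+\nu)v+\nu e_t+\gamma e_u-(1-b+\nu)s_t-(\gamma+\nu)(s-s_t).
\end{equation}

\begin{definition}
A state of \ALG is \emph{safe} if all these potentials are non-negative.
\end{definition}

\subsection{When the packing is tight}

\begin{lemma}
\label{lem:tight}
If the state is safe and the packing is tight, then $\Psi\ge1-b-\theta$ and
$s\ge v-a\kappa+2\ge2$.
\end{lemma}

\begin{proof}
As $\Psi\ge0$, we have $v\ge\theta\kappa\ge a\kappa$, which gives the last inequality.

Suppose that a level $t$ is tight. Then $s\ge s_t\ge v+2$, and also
$s_t\ge v+ce_t+2$. By Property~\ref{p:tight},
\[
  (c-\delta)\Psi=cX_t+\delta(s_t-v-ce_t)\ge2\delta .
\]
Since $0<c-\delta<2\delta$, we get $\Psi>1$.

Suppose now that a guarded item of level $t$ is tight. Then
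$s\ge v+ae_t+2\ge v-a\kappa+2$, and
$\Psi=Z_t-(1-2\theta)(m_t+1)\ge1-2\theta\ge1-b-\theta$.
\end{proof}

\subsection{When a small item arrives}

\begin{lemma}
\label{lem:fill-mark}
Filling and marking keep the state safe.
\end{lemma}

\begin{proof}
For a fill, Table~\ref{tab:steps} and \eqref{eq:Y} give
\[
  \Delta\Psi\ge b-\theta,\qquad \Delta m_t\ge b-a,\qquad
  \Delta X_t\ge b-\delta-\gamma,\qquad \Delta Y_{t,u}\ge(1+\nu)b-\nu-\gamma .
\]
All four bounds are positive, so no potential decreases.

Now let \ALG mark an item of level $x$. Then $\Delta\Psi=b-\theta>0$.
\begin{itemize}
\item If $t<x$, then $s_t$, $e_t$ and every $e_u$ with $u\le t$ grow by one, and
$s-s_t$ does not change. Hence $\Delta X_t=b+\delta-(1-b)=0$ and
$\Delta Y_{t,u}=\nu b+\gamma-\delta>0$.
\item If $t\ge x$, then $\Delta X_t=b-\gamma>0$ and
$\Delta Y_{t,u}\ge(1+\nu)b-\gamma-\nu>0$.
\end{itemize}
Finally, let $t$ be the level of a guarded item. The new item fits in no L-bin, so
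$t<x$ and $\Delta m_t=a+b-1$. Thus $\Delta Z_t=0$ by Property~\ref{p:guard}.
\end{proof}

\begin{lemma}
\label{lem:stack}
If \ALG has to stack an item in a safe state, then a marked item exists and the new
state is safe.
\end{lemma}

\begin{proof}
The packing is tight, so $s\ge2$ by Lemma~\ref{lem:tight}. The step decreases $\Psi$
by $1-b-\theta$ and decreases $s-v+a\kappa$ by $b$. By the same lemma, after the step
we have
\begin{equation}
\label{eq:after}
  \Psi\ge0\qquad\text{and}\qquad s-v+a\kappa\ge0 .
\end{equation}
If $t$ is the level of a guarded item, then the new item has level greater than $t$.
Hence $\Delta m_t=a+b$, and $\Delta Z_t=0$ by Property~\ref{p:guard}. For $X_t$ and
$Y_{t,u}$, there are two cases.
\begin{itemize}
\item If $s_t>0$ before the step, then $s_t$ drops by one and $s-s_t$ does not change.
Hence $\Delta X_t\ge0$ and $\Delta Y_{t,u}\ge-(1+\nu)(1-b)+(1-b+\nu)=\nu b>0$.
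\item Otherwise, $s_t=0$ also after the step, and we bound the new values directly.
By $e_t,e_u\ge-\kappa$, Property~\ref{p:quartic} and $\delta=\nu(1-a)$,
\begin{align*}
  Y_{t,u}&\ge(1+\nu)v-(\gamma+\nu)(\kappa+s)=(1+\nu)\Psi,\\
  X_t&\ge v-(\delta+\gamma)\kappa-\gamma s=(1+\nu)\Psi+\nu(s-v+a\kappa).
\end{align*}
Both are non-negative by \eqref{eq:after}.\qedhere
\end{itemize}
\end{proof}

\subsection{When a large item arrives}

The last case of the next proof is where \ALG gains from declining some matches.

\begin{lemma}
\label{lem:large}
Isolating and matching keep the state safe.
\end{lemma}

\begin{proof}
Let $z$ be the level of the large item. Isolating it changes no existing potential.
If it becomes guarded, then $m_z\ge-1$, and so $Z_z\ge\Psi\ge0$.

Suppose that it is matched with a marked item of level $x\le z$. Then
$\Delta\Psi=\theta(1-\Delta\kappa)\ge0$ and $\Delta m_t\ge1-a$, so no $Z_t$ decreases.
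Exactly one of $s_t$ and $s-s_t$ drops by one, so \eqref{eq:Y} gives
\[
  \Delta Y_{t,u}\ge-\nu-\gamma+\min\{1-b+\nu,\ \gamma+\nu\}=0 .
\]
Furthermore,
\[
  \Delta X_t=\begin{cases}
    b-\gamma\,\Delta\kappa & \text{if } t<x,\\
    \gamma-\delta-\gamma\,\Delta\kappa & \text{if } x\le t<z,\\
    \gamma-\gamma\,\Delta\kappa & \text{if } t\ge z .
  \end{cases}
\]
This is negative only if $x\le t<z$ and $\Delta\kappa=1$, and then it equals $-\delta$.
It remains to show that in this case $X_t\ge\delta$ held before the step. All values
below refer to that moment.

As the step raises the credit, there is a level $u<z$ with $e_u=-\kappa$. Choose
$w\in[t,z]$ that minimizes $e_w$ over this interval and satisfies $w\ge u$. This is
possible: if $u\ge t$ we take $w=u$, and otherwise any minimizer will do.

\ALG uses the largest marked item that fits, so no marked item has its level in
$(x,z]$. Hence $s_w=s_t$, and $e_w\le e_t$ implies $X_w\le X_t$. As \ALG decided to
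match, $m_z<-1$, and $e_w\le e_z$ implies $m_w<-1$. Using $\kappa+e_u=0$ and
$Y_{w,u}\ge0$, we obtain
\[
  X_t\ge X_w=Y_{w,u}-\nu m_w>\nu>\delta.\qedhere
\]
\end{proof}

\begin{lemma}
\label{lem:safe}
\ALG can always make its prescribed step, and $v\ge0$ at all times.
\end{lemma}

\begin{proof}
Initially, there are no guarded items and all potentials are zero. By
Lemmas~\ref{lem:fill-mark}--\ref{lem:large} and induction, every step is possible and
every state is safe. Finally, $v\ge\Psi\ge0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Number of marked items}
\label{sec:marked}

We first show that the marked set is $\xi$-dominated up to an additive constant.

\begin{lemma}
\label{lem:domination}
At all times, $s_t\le\xi(t)+3$ for every $t$, and $m_t\ge-3$ for every level $t$ of a
guarded item.
\end{lemma}

\begin{proof}
Both claims hold initially. We check each kind of step.
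\begin{itemize}
\item Isolating changes none of these quantities, and a newly guarded item has margin
at least~$-1$.
\item Filling leaves $s_t$ unchanged, while $\Delta\xi(t)\ge b-c>0$ and
$\Delta m_t\ge b-a>0$.
\item Marking happens only when the packing is not tight, and it has $\Delta s_t\le1$,
$\Delta\xi(t)\ge0$ and $\Delta m_t\ge-1$.
\item Stacking increases every margin. If $s_t>0$, then $s_t$ drops by one and $\xi(t)$
by at most $1-b$. Otherwise, after the step $s_t=0\le v\le\xi(t)$ by
Lemma~\ref{lem:safe}.
\item Matching increases every margin. Let $x\le z$ be the levels of the two items. For
$t<x$, the value $s_t$ drops by one and $\xi(t)$ by at most $c$. For $t\ge z$, neither
changes. For $x\le t<z$, no marked item has its level in $(t,z]$, so after the step
$s_t=s_z\le\xi(z)+3\le\xi(t)+3$.\qedhere
\end{itemize}
\end{proof}

Let $\tau$ be the highest level of an item in an L-bin when the input ends. If there are
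no L-bins, let $\tau=0$.

\begin{lemma}
\label{lem:marked}
When the input ends, $s\le\xi(\tau)+3$.
\end{lemma}

\begin{proof}
If there are no L-bins, this is Lemma~\ref{lem:domination} for $t=0$. Otherwise, fix an
item of level $\tau$ in an L-bin. If it is guarded, then Lemma~\ref{lem:domination} gives
\[
  s\le v+ae_\tau+3\le v+c\max\{e_\tau,0\}+3\le\xi(\tau)+3 .
\]
If it is not guarded, then no marked item had level at most $\tau$ when it arrived. Every
later small item of level at most $\tau$ fitted in its bin, and so was not marked. Hence
$s=s_\tau\le\xi(\tau)+3$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Competitive ratio of FBA}
\label{sec:final}

\begin{theorem}
\label{thm:upper}
For every input $\sigma$, it holds that $\ALG(\sigma)\le R\cdot\OPT(\sigma)+3$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:marked}, there is a level $u\ge\tau$ with $s\le v+ce_u+3$.

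Give weight $1/2$ to every item of level greater than $u$. Among the other items, give
weight $1$ to the large ones and $0$ to the small ones. An item of weight $1$ fits only with
items of weight $0$, so every feasible bin has weight at most $1$. As $u\ge\tau$, all large
items of level greater than $u$ lie in SL-bins of \ALG. The total weight is therefore
$\ell+e_u/2$, and this is a lower bound on $\OPT(\sigma)$. Counting items gives
$\OPT(\sigma)\ge(n+\ell)/2$. Hence,
\begin{align*}
  \ALG(\sigma)=\ell+q+s
  &\le\ell+bn+ce_u+3\\
  &=2b\cdot\frac{n+\ell}{2}+(1-b)\Bigl(\ell+\frac{e_u}{2}\Bigr)+3
  \le(1+b)\cdot\OPT(\sigma)+3 .\qedhere
\end{align*}
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Lower bound}
\label{sec:lower}

The building blocks of our adversary are known. Separating items by binary search was used
in~\cite{Blitz,BCKK04,FK15}. Balogh et al.~\cite{BBDEL20} send large items until a
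prescribed number of them open bins, and then send items that fit only with the other large
items. We repeat such rounds indefinitely, reuse the credit from all earlier rounds, and
choose between two round lengths according to the credit.

Suppose that a deterministic algorithm \DET has a ratio below $R$. Then there are
$\eta\in(0,b)$ and an integer $N\ge2/\eta$ such that
\begin{equation}
\label{eq:assumption}
  \DET(\sigma)\le(1+b-\eta)\cdot\OPT(\sigma)
  \quad\text{for every input $\sigma$ with at least $N$ items.}
\end{equation}
In this section, $n$, $q$ and $s$ describe the packing of \DET, and $\kappa$ is the number of
its SL-bins. Thus $n=2q+s+\kappa$, and the fraction $\rho=q/n$ never exceeds $1/2$. We will
force $\rho$ above $1/2$.

\subsection{Batches and rounds}

A \emph{batch} consists of small items only or of large items only. It starts with an open
interval of levels, the \emph{window}. The level of each item is the midpoint of the current
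window. The item is an \emph{opener} if \DET puts it in a new bin. After each item, the window
is replaced by one of its open halves.
\begin{itemize}
\item A small batch keeps the lower half after an opener and the upper half otherwise. Its
openers are thus always above the window, and its other items are below.
\item A large batch keeps the upper half after an opener and the lower half otherwise. Its
openers are thus always below the window, and its other items are above.
\end{itemize}

\begin{definition}
A \emph{checkpoint} is a packing of \DET together with a non-empty open interval
$W\subseteq(1/3,1/2)$ such that
\begin{enumerate}
\item the levels of all small items and of all items in L-bins are below $W$;
\item the levels of all large items in SL-bins are above $W$;
\item there are exactly $n$ L-bins, and their items can be paired with the $n$ small items so
that every pair fits in a bin.
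\end{enumerate}
\end{definition}

The empty packing with $W=(1/3,1/2)$ is a checkpoint. A \emph{round} starts at a checkpoint. It
first sends a small batch, whose initial window is the lower half of $W$. Let $j$ be the length
of this batch, which we specify later. The round then sends a large batch, whose initial window
is the upper half of $W$, until this batch has $j$ openers.

\begin{lemma}
\label{lem:round}
Each small item of a round either is an opener or creates an SS-bin. The large batch is finite,
does not change $n$ or $q$, and ends at a checkpoint.
\end{lemma}

\begin{proof}
The new small items have levels in $W$, so they fit in no L-bin. Each new large item either
creates an L-bin or turns an S-bin into an SL-bin, so the large batch is finite and does not
change $n$ or $q$. Its final window satisfies the first two conditions of a checkpoint. For the
third, we extend the old pairing by pairing the $j$ large openers with the $j$ new small items,
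whose levels are lower.
\end{proof}

\subsection{Growth of the fraction of SS-bins}

In the next two proofs, we consider ending the input in a different way right after a small
batch. As \DET is online and deterministic, its packing of the batch does not depend on what
follows. The resulting bounds therefore hold in the actual round.

\begin{lemma}
\label{lem:first}
If the first round has $N$ small items, then it ends with $\rho\ge\rho_0$.
\end{lemma}

\begin{proof}
The small batch has $N-q$ openers and $q$ other items. Suppose that it is followed by $q$ large
items with levels in its final window. They fit with no opener, so \DET uses $N$ bins. They do
fit with the $q$ other items, so $\OPT\le q+(N-q+1)/2$. By \eqref{eq:assumption} and
$\eta N\ge2$,
\[
  2N\le(R-\eta)(N+q+1)\le R\,(N+q).
\]
Hence $q/N\ge2/R-1=\rho_0$.
\end{proof}

\begin{lemma}
\label{lem:growth}
From every checkpoint with $n\ge N$ and $\rho\ge\rho_0$, there is a round that increases $\rho$ by
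at least~$\eta$.
\end{lemma}

\begin{proof}
Unprimed values refer to the checkpoint, and primed ones to the end of the small batch. Let
$\lambda=\kappa/n$, and note that $1-b-\rho>0$. We distinguish two cases.

\medskip\noindent
\emph{Small credit: $\lambda\le(1-b-\rho)/(b+\rho)$.} The small batch has exactly $\kappa$ items, so
$n'=n+\kappa$. Suppose that the input ends here. We can pair the old small items with the items
from L-bins, and the new ones with the large items from SL-bins. Hence $\OPT\le n'$.

\DET has $n'$ bins with large items. Its other bins hold $n'-\kappa=n$ small items, so there are
$n-q'$ of them. By \eqref{eq:assumption}, $n-q'\le(b-\eta)n'$. The case condition says that
$1/(1+\lambda)\ge b+\rho$, and so
\[
  \rho'\ge\frac{1}{1+\lambda}-b+\eta\ge\rho+\eta .
\]

\noindent
\emph{Large credit: $\lambda>(1-b-\rho)/(b+\rho)$.} The small batch continues until it has $\kappa$
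openers. Let $r$ be the number of its other items. Each of them uses up an S-bin, so
$r\le s+\kappa$ and the batch is finite. We have $n'=n+\kappa+r$ and $q'=q+r$.

Suppose that the batch is followed by $r$ large items with levels in its final window. We can pair
the old small items with the items from the old L-bins, the $\kappa$ openers with the large items
from the old SL-bins, and the $r$ other small items with the new large ones. Hence $\OPT\le n'$.

\DET has $n'$ bins with large items. Its $q$ old SS-bins and the $\kappa$ bins opened in the small
batch contain no large item. By \eqref{eq:assumption}, $q+\kappa\le(b-\eta)n'$. Therefore,
\begin{equation}
\label{eq:long}
  1-\rho'=\frac{n+\kappa-q}{n'}
  \le(b-\eta)\cdot\frac{1+\lambda-\rho}{\rho+\lambda}
  \le b\cdot\frac{1+\lambda-\rho}{\rho+\lambda}-\eta ,
\end{equation}
where the last inequality uses $\rho\le1/2$. By the case condition and Property~\ref{p:lower} of
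Lemma~\ref{lem:constants},
\[
  \lambda(1-b-\rho)>\frac{(1-b-\rho)^2}{b+\rho}\ge(b-\rho)(1-\rho).
\]
This rearranges to $b(1+\lambda-\rho)<(1-\rho)(\rho+\lambda)$. Now \eqref{eq:long} gives
$1-\rho'\le1-\rho-\eta$.
\end{proof}

\begin{theorem}
\label{thm:lower}
Every deterministic online algorithm for bin packing with two items per bin has asymptotic
competitive ratio at least $R$, even if all sizes lie in $(1/3,2/3)$.
\end{theorem}

\begin{proof}
Otherwise, \eqref{eq:assumption} holds for inputs with such sizes, which are the only ones used
above. By Lemmas~\ref{lem:round}--\ref{lem:growth}, after $1+\lceil1/\eta\rceil$ rounds we have
$\rho>1/2$, a contradiction.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Randomized algorithms}
\label{sec:random}

We use the two rules of Angelopoulos et al.~\cite{ADKRR18}.
\begin{itemize}
\item \ABF puts every large item in a new bin. It puts a small item in the fullest L-bin where it
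fits. If there is none, it uses an S-bin, and failing that, a new bin.
\item \CBF puts every small item in a new bin. It puts a large item in the fullest S-bin where it
fits. If there is none, it uses a new bin.
\end{itemize}
Our algorithm runs \ABF on the whole input with probability $2/3$, and \CBF otherwise. Let $\mu_A$
and $\mu_C$ be the numbers of SL-bins created by \ABF and \CBF. The next lemma is the known
optimality of greedy up-right matching~\cite{KLM84,Shor86}; we include its short proof.

\begin{lemma}
\label{lem:greedy}
In any packing, at most $\mu_A$ SL-bins have a large item that arrived before its partner, and at
most $\mu_C$ SL-bins have a small item that arrived before its partner.
\end{lemma}

\begin{proof}
For the first claim, call large items \emph{passive} and small items \emph{active}. For the second,
swap the names. In both cases, the rule gives each active item the largest earlier passive item that
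fits and is still free, if there is one.

Consider matchings of active items to earlier passive items that fit with them. Take a maximum
matching $M$ that agrees with the rule on the longest prefix of active items, and suppose that they
first disagree on $y$. If $y$ has a partner $p'$ in $M$, then $p'$ was available to the rule. So in any
case the rule gives $y$ a partner $p$, and $p$ is at least as large as $p'$ if $p'$ exists.

If $p$ is free in $M$, we make it the partner of $y$. Otherwise, $M$ matches $p$ to a later active item
$y'$. We then give $p$ to $y$, and give $p'$, if it exists, to $y'$. This is allowed because $p'$ is no
larger than $p$ and precedes $y'$. The new matching is no smaller and agrees with the rule on a longer
prefix, a contradiction.
\end{proof}

\begin{theorem}
\label{thm:random}
On every input $\sigma$, the algorithm above has expected cost at most
$\frac43\OPT(\sigma)+\frac13$. No randomized algorithm has asymptotic competitive ratio below $4/3$,
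even if all sizes lie in $(1/3,2/3)$.
\end{theorem}

\begin{proof}
Let an optimal packing have $\mu$ SL-bins. Then $\mu\le\ell$ and $\OPT(\sigma)\ge\ell+(n-\mu)/2$, and
Lemma~\ref{lem:greedy} gives $\mu\le\mu_A+\mu_C$. We have $\ABF(\sigma)\le\ell+(n-\mu_A+1)/2$ and
$\CBF(\sigma)=\ell+n-\mu_C$. Hence,
\[
  2\,\ABF(\sigma)+\CBF(\sigma)\le3\ell+2n-\mu+1\le4\ell+2n-2\mu+1\le4\,\OPT(\sigma)+1 .
\]

The lower bound is the standard two-size example (cf.~\cite{FKT89}). Let $\sigma_1$ consist of $2N$ items
of size $0.4$, and let $\sigma_2$ be $\sigma_1$ followed by $2N$ items of size $0.6$. If an algorithm creates
$\bar q$ SS-bins on $\sigma_1$ in expectation, then its expected costs on the two inputs are at least
$2N-\bar q$ and $2N+\bar q$. These sum to $4N$, while the optimal costs sum to $3N$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Lemma~\ref{lem:constants}}
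\label{sec:proofs}

Substituting $R=1+b$ in the equation for $R$ gives $b^4+5b^3+b^2+3b-2=0$. The left side is increasing for
$b>0$, negative at $0.4432$ and positive at $0.4433$. Hence $R$ is well defined and $0.4432<b<0.4433$. With
$g=b^2+2b-1>0$, the same equation reads
\begin{equation}
\label{eq:quartic}
  b(1-b)^2(1+b)=2g\,(1+b^2).
\end{equation}

\begin{description}
\item[Property~\ref{p:order}.] The bounds on $b$ give the following values, each with an error below $0.001$:
\[
  \delta\approx0.114,\quad \nu\approx0.137,\quad \gamma\approx0.149,\quad
  a\approx0.171,\quad \theta\approx0.251,\quad c\approx0.278 .
\]

\item[Property~\ref{p:tight}.] We have $c-\delta=(3b-1)/2$, and all three expressions equal $g/2$.

\item[Property~\ref{p:guard}.] The first identity follows from
\[
  1-2\theta=\frac{(1-2b)(1+b)}{3b-1},\qquad 1-a-b=\frac{1-b}{1+b},\qquad
  b-\theta=\frac{(1-2b)(1-b)}{3b-1}.
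\]
Subtracting both of its sides from $1-2\theta$ gives the second.

\item[Property~\ref{p:quartic}.] The claim is equivalent to $\nu(1-\theta)=\theta-\gamma$. As
$1-a=(1+b^2)/(1+b)$ and $1-\theta=b(1-b)/(3b-1)$, the two sides are
\[
  \nu(1-\theta)=\frac{\delta}{3b-1}\cdot\frac{b(1-b)(1+b)}{1+b^2},\qquad
  \theta-\gamma=\frac{\delta}{3b-1}\cdot\frac{2g}{1-b}.
\]
They are equal by \eqref{eq:quartic}.

\item[Property~\ref{p:lower}.] Let $f(\rho)=(1-b-\rho)^2-(b^2-\rho^2)(1-\rho)$. We have
\[
  1-b-\rho_0=\frac{b(1-b)}{1+b},\qquad b^2-\rho_0^2=\frac{g\,(1+b^2)}{(1+b)^2},\qquad
  1-\rho_0=\frac{2b}{1+b},
\]
so $f(\rho_0)=0$ by \eqref{eq:quartic}. Since $\rho_0>1/3$, the derivative $f'(\rho)=g+(3\rho-1)(1-\rho)$ is
positive on $[\rho_0,1/2]$. Thus $f\ge0$ on this interval.\qed
\end{description}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{99}

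\bibitem{ADKRR18}
S.~Angelopoulos, C.~D\"urr, S.~Kamali, M.~P. Renault, and A.~Ros\'en.
Online bin packing with advice of small size.
\emph{Theory of Computing Systems}, 62(8):2006--2034, 2018. Preliminary version in WADS 2015.

\bibitem{BCKK04}
L.~Babel, B.~Chen, H.~Kellerer, and V.~Kotov.
Algorithms for on-line bin-packing problems with cardinality constraints.
\emph{Discrete Applied Mathematics}, 143:238--251, 2004.

\bibitem{BBDEL18}
J.~Balogh, J.~B\'ek\'esi, G.~D\'osa, L.~Epstein, and A.~Levin.
A new and improved algorithm for online bin packing. In \emph{Proc. 26th ESA}, 2018.

\bibitem{BBDEL20}
J.~Balogh, J.~B\'ek\'esi, G.~D\'osa, L.~Epstein, and A.~Levin.
Online bin packing with cardinality constraints resolved.
\emph{Journal of Computer and System Sciences}, 112:34--49, 2020. arXiv:1608.06415.

\bibitem{BBDEL21}
J.~Balogh, J.~B\'ek\'esi, G.~D\'osa, L.~Epstein, and A.~Levin.
A new lower bound for classic online bin packing. \emph{Algorithmica}, 83:2047--2062, 2021.

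\bibitem{BDE16}
J.~B\'ek\'esi, G.~D\'osa, and L.~Epstein.
Bounds for online bin packing with cardinality constraints.
\emph{Information and Computation}, 249:190--204, 2016.

\bibitem{BPP20}
M.~Bienkowski, M.~Pacut, and K.~Piecuch.
An optimal algorithm for online multiple knapsack. In \emph{Proc. 47th ICALP}, 2020. arXiv:2002.04543.

\bibitem{Blitz}
D.~Blitz. Lower bounds on the asymptotic worst-case ratios of on-line bin packing algorithms.
Master's thesis, University of Rotterdam, 1996.

\bibitem{Eps06}
L.~Epstein. Online bin packing with cardinality constraints.
\emph{SIAM Journal on Discrete Mathematics}, 20(4):1015--1030, 2006.

\bibitem{FKT89}
U.~Faigle, W.~Kern, and G.~Tur\'an.
On the performance of on-line algorithms for partition problems.
\emph{Acta Cybernetica}, 9:107--119, 1989.

\bibitem{FK15}
H.~Fujiwara and K.~Kobayashi.
Improved lower bounds for the online bin packing problem with cardinality constraints.
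\emph{Journal of Combinatorial Optimization}, 29(1):67--87, 2015.

\bibitem{HS16}
S.~Heydrich and R.~van Stee.
Beating the Harmonic lower bound for online bin packing. In \emph{Proc. 43rd ICALP}, 2016. arXiv:1511.00876.

\bibitem{KLM84}
R.~M. Karp, M.~Luby, and A.~Marchetti-Spaccamela.
A probabilistic analysis of multidimensional bin packing problems.
In \emph{Proc. 16th STOC}, pages 289--298, 1984.

\bibitem{KSS75}
K.~L. Krause, V.~Y. Shen, and H.~D. Schwetman.
Analysis of several task-scheduling algorithms for a model of multiprogramming computer systems.
\emph{Journal of the ACM}, 22(4):522--550, 1975.

\bibitem{LL85}
C.~C. Lee and D.~T. Lee. A simple on-line bin-packing algorithm.
\emph{Journal of the ACM}, 32(3):562--572, 1985.

\bibitem{Mar26}
K.~Martin. Tightening the online bin packing gap from both sides, and the limits of the current methods.
arXiv:2610.32367, 2026.

\bibitem{Sei02}
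S.~S. Seiden. On the online bin packing problem. \emph{Journal of the ACM}, 49(5):640--671, 2002.

\bibitem{Shor86}
P.~W. Shor. The average-case analysis of some on-line algorithms for bin packing.
\emph{Combinatorica}, 6(2):179--200, 1986.

\end{thebibliography}

\appendix
\section{Pseudocode of FBA}
\label{sec:pseudocode}

The following procedure packs one item. The comments name the rows of Table~\ref{tab:steps}.

\medskip
\begin{algorithmic}[0]
\If{the item is large and has level $z$}
  \If{$m_z\ge-1$}
    \State put it in a new bin and guard it \Comment{isolate}
  \ElsIf{some marked item has level at most $z$}
    \State put it with the largest such item \Comment{match}
  \Else
    \State put it in a new bin \Comment{isolate}
  \EndIf
\Else
  \If{it fits in some L-bin}
    \State put it in any such bin \Comment{fill}
  \ElsIf{$s_t<\xi(t)+2$ for all $t$, and $m_t>-2$ for all levels $t$ of guarded items}
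    \State put it in a new bin \Comment{mark}
  \Else
    \State put it with the largest marked item \Comment{stack}
  \EndIf
\EndIf
\end{algorithmic}

\end{document}
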